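\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb{A}}\newcommand{\BC}{\mathbb{C}}\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CB}{\mathcal{B}}\newcommand{\CC}{\mathcal{C}}\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}\newcommand{\CS}{\mathcal{S}}\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}\newcommand{\RO}{\mathrm{O}}
\newcommand{\Sym}{\mathrm{Sym}}\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\sgn}{\mathrm{sgn}}\newcommand{\std}{\mathrm{std}}
\newcommand{\Res}{\operatorname*{Res}}\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\ud}{\,\mathrm{d}}\newcommand{\wt}{\widetilde}\newcommand{\wh}{\widehat}

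\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cnj}[thm]{Conjecture}

\begin{document}

\title[Poisson Formulae on $\GL_1$ for Classical Groups]
{Poisson Summation Formulae on $\GL_1$ for Cusp Forms on Classical Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang and Luo conjectured a Poisson summation formula on $\GL_1$ for every cuspidal
representation $\sigma$ of a split reductive group over a number field and every
representation $\rho$ of the dual group. We prove the refined form of their conjecture for
the standard representation and all cuspidal representations of split symplectic and special
orthogonal groups, without using functoriality (Theorem \ref{thm:main}). No genericity or
temperedness is assumed. The key point is that the completed standard $L$-function becomes
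holomorphic on $\Re(s)\leq\frac12$ when any single Euler factor is deleted
(Theorem \ref{thm:one}). We also prove the conjecture for every $\rho$ when $\sigma$ is an
Ikeda lift of regular weight (Theorem \ref{thm:ikeda}), and we show that its analogue for
residual representations is false (Proposition \ref{prp:counter}).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a number field with adele ring $\BA$. Tate derived the functional equation of
Hecke $L$-functions from Poisson summation for $k\subset\BA$ (\cite{T50}), and Godement and
Jacquet did the same for the standard $L$-functions of $\GL_n$, using $n\times n$ matrices
(\cite{GJ72}). Braverman and Kazhdan proposed that every Langlands $L$-function has a
summation formula behind it (\cite{BK00}).

In \cite{JL}, D. Jiang and Z. Luo moved this proposal back to $\GL_1$. Let $G$ be a split
reductive group over $k$, let $\sigma$ be a cuspidal automorphic representation of $G(\BA)$,
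and let $\rho\colon G^\vee(\BC)\to\GL_n(\BC)$ be a representation. Local functoriality gives
an admissible representation $\pi=\otimes_\nu\pi_\nu$ of $\GL_n(\BA)$. From $\pi$ they
construct a Schwartz space $\CS_{\sigma,\rho}(\BA^\times)$, a Fourier operator
$\CF=\otimes_\nu\CF_\nu$ onto $\CS_{\wt\sigma,\rho}(\BA^\times)$, and absolutely convergent
theta functions
\[
\Theta(x,\phi)=\sum_{\alpha\in k^\times}\phi(\alpha x).
\]
Let $\CS^\circ$ be the span of the tensors $\otimes_\nu\phi_\nu$ such that $\phi_{\nu_1}$ has
compact support in $k_{\nu_1}^\times$ for some place $\nu_1$. Let $\CS^{\circ\circ}$ be the
span of those for which, in addition, $\CF_{\nu_2}\phi_{\nu_2}$ has compact support for some
place $\nu_2$. The two places may coincide.

\begin{cnj}[{\cite[Conjectures 1.1 and 7.4]{JL}}]\label{cnj}
There are nonzero $k^\times$-invariant linear functionals $\CE_{\sigma,\rho}$ and
$\CE_{\wt\sigma,\rho}$ with $\CE_{\sigma,\rho}=\CE_{\wt\sigma,\rho}\circ\CF$, such that for
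$\phi\in\CS^{\circ\circ}$ this identity reads
\begin{equation}\label{eq:PSF}
\Theta(x,\phi)=\Theta(x^{-1},\CF\phi)\qquad(x\in\BA^\times).
\end{equation}
\end{cnj}

The content lies in \eqref{eq:PSF}, since any invariant functional can be transported by
$\CF$. Jiang and Luo prove the conjecture when $\pi$ is cuspidal. They single out the standard
representation of a classical group as the next case, and ask for a proof that avoids global
functoriality. Our main result settles that case.

\begin{thm}\label{thm:main}
Let $G$ be the split group $\Sp_m$ with $m$ even, or $\SO_m$ with $m\geq3$, and let
$\rho=\std$. Then Conjecture \ref{cnj} holds for every cuspidal automorphic representation
$\sigma$ of $G(\BA)$, with
\[
\CE_{\sigma,\std}(\phi)=\Theta(1,\phi)-\CB(\phi).
\]
Here $\CB(\phi)$ is the finite sum of residues \eqref{eq:B}, and it vanishes on all of
$\CS^\circ$.
\end{thm}

The local factors of $\sigma$ are those of the doubling method; see Section
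\ref{ssec-factors}. The functional equation of the completed $L$-function
$L(s,\sigma\times\chi)$ is known (\cite{GPSR87}, \cite{LR05}, \cite{Y14}), so the issue is its
poles. For non-tempered $\sigma$ there can be many of them, and \eqref{eq:PSF} asks that
conditions at a single place remove them all. This is the content of the following theorem.

\begin{thm}\label{thm:one}
Let $\sigma$ be as in Theorem \ref{thm:main}, and let $\chi$ be a unitary Hecke character.
For every place $v$ of $k$, the function
\[
L^v(s,\sigma\times\chi)=L(s,\sigma\times\chi)/L(s,\sigma_v\times\chi_v)
\]
is holomorphic on $\Re(s)\leq\frac12$. In particular, a pole of $L(s,\sigma\times\chi)$ in this
half-plane is a pole of every local factor.
\end{thm}

Automorphy of $\pi$ alone would not give Theorem \ref{thm:main}. We show that it gives
\eqref{eq:PSF} when $\nu_1\neq\nu_2$ (Theorem \ref{thm:GLn}), but that \eqref{eq:PSF} fails for
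the trivial representation of $\GL_2$ when $\nu_1=\nu_2$ (Proposition \ref{prp:counter}).
Thus \cite[Theorem 7.3]{JL} requires the two places to be distinct. Finally, we prove
Conjecture \ref{cnj} for all $\rho$ when $\sigma$ is an Ikeda lift of any genus and regular
weight (Theorem \ref{thm:ikeda}). That proof does use functoriality, through \cite{NT21}.

These results fall short of the general case of Conjecture \ref{cnj}. That case contains the
meromorphic continuation of all Langlands $L$-functions of split groups, and we obtain no new
case of such continuation.

We indicate what is taken from earlier work. Writing boundary terms as residues goes back to
Hecke and Tate. It is used for the doubling Braverman--Kazhdan spaces by Getz and Liu
(\cite{GL21}), and the related local theory for symplectic groups is developed in
\cite{JLZ20}. The poles of standard $L$-functions were analyzed by Kudla and Rallis
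(\cite{KR90}, \cite{KR94}) and, with all local factors included, by Yamana (\cite{Y14}).
The idea of controlling residues of Siegel Eisenstein series through their Fourier
coefficients is due to Kudla and Rallis. Theorem \ref{thm:one} is close to their
interpretation of poles by theta lifts. Our proof uses neither theta lifts nor the composition
series of degenerate principal series.

In Section \ref{sec-BT} we reduce \eqref{eq:PSF} to the holomorphy of zeta integrals. In
Section \ref{sec-ES} we prove a holomorphy theorem for Siegel Eisenstein series, and in Section
\ref{sec-CG} we deduce Theorems \ref{thm:one} and \ref{thm:main}. Section \ref{sec-V} treats
$\GL_n$ and Ikeda lifts.

\section{$\pi$-Schwartz Functions and Boundary Terms}\label{sec-BT}

\subsection{Local theory}

Fix a nontrivial character $\psi$ of $k\backslash\BA$, which we omit from the notation. Let
$\pi_\nu$ be an irreducible admissible representation of $\GL_n(k_\nu)$. For
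$\phi\in\CS_{\pi_\nu}(k_\nu^\times)$ and a unitary character $\chi$ of $k_\nu^\times$, put
\[
\CZ(s,\phi,\chi)=\int_{k_\nu^\times}\phi(x)\chi(x)|x|^{s-\frac12}\ud^\times x .
\]
We use the following facts from \cite[Theorems 3.4, 3.10 and 7.1]{JL}.
\begin{enumerate}
\item The integral converges for large $\Re(s)$ and is an entire multiple of
$L(s,\pi_\nu\times\chi)$. If $\nu$ is Archimedean, it decreases rapidly in vertical strips away
from its poles.
\item The operator $\CF_\nu$ is a bijection onto $\CS_{\wt\pi_\nu}(k_\nu^\times)$, and
\begin{equation}\label{eq:LFE}
\CZ(1-s,\CF_\nu\phi,\chi^{-1})=\gamma(s,\pi_\nu\times\chi)\,\CZ(s,\phi,\chi).
\end{equation}
\item The space $\CS_{\pi_\nu}(k_\nu^\times)$ contains $\CC_c^\infty(k_\nu^\times)$.
\item If $\pi_\nu$ is unramified, there is a unit-invariant basic function whose zeta integral
is $L(s,\pi_\nu\times\chi)$ for unramified $\chi$.
\end{enumerate}

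The space $\CS_\pi(\BA^\times)$ is the restricted tensor product with respect to the basic
functions. Its quotient by $\CS^\circ$ is the restricted tensor product of the spaces
$\CS_{\pi_\nu}(k_\nu^\times)/\CC_c^\infty(k_\nu^\times)$. Hence a pure tensor lies in
$\CS^\circ$ only if one of its factors has compact support, and our description of
$\CS^{\circ\circ}$ agrees with \cite[Section 7.2]{JL}.

\subsection{Global zeta integrals}

We assume throughout that the real exponents of the unramified components of $\pi$ are
bounded independently of the place. This holds if $\pi$ is automorphic or comes from a pair
$(\sigma,\rho)$ with $\sigma$ unitary (\cite[Proposition 5.5 and Theorem 6.2]{JL}). Then the
global zeta integral $\CZ(s,\phi,\chi)$ converges absolutely for large $\Re(s)$. By
\cite[Lemmas 5.2 and 5.3]{JL}, $|\phi(x)||x|^b$ is bounded by a Schwartz--Bruhat function on
$\BA$ for large $b$. So $\Theta(\cdot,\phi)$ converges locally uniformly and is continuous.

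Write $k^\times\backslash\BA^\times=C^1\times\BR_+^\times$ with $C^1$ compact. Normalize the
measure as $\ud t\ud a/a$, where $C^1$ has volume one. Let $\FX$ be the group of Hecke
characters trivial on $\BR_+^\times$.

\begin{dfn}\label{dfn:L}
We say that $\pi$ has property $(L)$ if the following two conditions hold.
\begin{enumerate}
\item For each $\chi\in\FX$, the completed $L$-function $L(s,\pi\times\chi)$ is meromorphic of
finite order, has finitely many poles, and equals
$\varepsilon(s,\pi\times\chi)L(1-s,\wt\pi\times\chi^{-1})$.
\item For each finite set $S$ of places, it is entire for all but finitely many $\chi\in\FX$
unramified outside $S$.
\end{enumerate}
\end{dfn}

If $\pi$ has property $(L)$, then so does $\wt\pi$, and \eqref{eq:LFE} gives
\begin{equation}\label{eq:GFE}
\CZ(s,\phi,\chi)=\CZ(1-s,\CF\phi,\chi^{-1}).
\end{equation}
Let $c(s)$ be $1$, $\frac12$ or $0$ according as $\Re(s)$ is less than, equal to, or greater
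than $\frac12$. Define the boundary term
\begin{equation}\label{eq:B}
\CB(\phi)=\sum_{\chi\in\FX}\ \sum_{s_0\in\BC}c(s_0)\Res_{s=s_0}\CZ(s,\phi,\chi).
\end{equation}
The sum is finite, because $\phi$ is unit-invariant outside a finite set of places.

\begin{prp}\label{prp:mellin}
Let $\phi\in\CS_\pi(\BA^\times)$.
\begin{enumerate}
\item If $\pi$ has property $(L)$, then
\begin{equation}\label{eq:res}
\Theta(x,\phi)-\Theta(x^{-1},\CF\phi)
=\sum_{\chi\in\FX}\sum_{s_0}\chi(x)^{-1}\Res_{s=s_0}
\Big(\CZ(s,\phi,\chi)|x|^{\frac12-s}\Big).
\end{equation}
In particular, $\Theta(1,\phi)-\CB(\phi)=\Theta(1,\CF\phi)-\CB(\CF\phi)$.
\item For any $\pi$, if \eqref{eq:PSF} holds for $\phi$, then every $\CZ(s,\phi,\chi)$ is
entire.
\end{enumerate}
\end{prp}

\begin{proof}
Fix $\chi\in\FX$ and a large real number $b$. On the line $\Re(s)=b$, the function
$\CZ(s,\phi,\chi)$ decreases rapidly, since its Archimedean factors do and the remaining
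product is bounded. By \eqref{eq:GFE}, the same holds on $\Re(s)=1-b$.

Between these lines, $\CZ(s,\phi,\chi)$ is a finite sum of products of a partial $L$-function
and finitely many local integrals. After multiplication by a polynomial it is therefore
holomorphic and of finite order there. By the Phragm\'en--Lindel\"of principle, it decreases
rapidly in the whole strip.

Mellin inversion and \eqref{eq:GFE} give, for $a\in\BR_+^\times$,
\begin{align*}
\int_{C^1}\Theta(ta,\phi)\chi(t)\ud t
&=\frac1{2\pi i}\int_{\Re(s)=b}\CZ(s,\phi,\chi)a^{\frac12-s}\ud s,\\
\int_{C^1}\Theta((ta)^{-1},\CF\phi)\chi(t)\ud t
&=\frac1{2\pi i}\int_{\Re(s)=1-b}\CZ(s,\phi,\chi)a^{\frac12-s}\ud s.
\end{align*}
By the residue theorem, the two sides of \eqref{eq:res} have the same Fourier coefficients on
$C^1$. Both are continuous, so they are equal. By \eqref{eq:GFE} and $c(s)+c(1-s)=1$, the right
side of \eqref{eq:res} at $x=1$ is $\CB(\phi)-\CB(\CF\phi)$. This proves Part (1).

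For Part (2), the identity \eqref{eq:PSF} gives
\[
\CZ(s,\phi,\chi)=\int_{|x|\geq1}\Theta(x,\phi)\chi(x)|x|^{s-\frac12}\ud^\times x
+\int_{|x|\geq1}\Theta(x,\CF\phi)\chi(x)^{-1}|x|^{\frac12-s}\ud^\times x .
\]
Each integral converges for arbitrarily large exponents of $|x|$, hence for all $s$.
\end{proof}

\section{Siegel Eisenstein Series}\label{sec-ES}

\subsection{Degenerate principal series}\label{ssec-DPS}

Let $H=\Sp_{2m}$ with $m$ even, or let $H$ be the split group $\RO_{2m}$ with $m\geq3$. Let
$P=\GL_m\ltimes N$ be the stabilizer of a Lagrangian subspace $X$, and let $w$ exchange $X$
with a complementary Lagrangian. The group $N$ consists of symmetric, respectively
alternating, $m\times m$ matrices. Its characters $\psi_T$ are indexed by matrices $T$ of the
same kind.

We call $T$ \emph{generic} if its rank is maximal. This rank is $m$ for $m$ even and $m-1$ for
$m$ odd. In the symplectic case, $\chi_T$ denotes the quadratic character attached to
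$(-1)^{m/2}\det T$.

For a unitary character $\chi$, let $I(s,\chi)$ be the normalized induction of
$\chi(\det)|\det|^s$ from $P$. Sections are finite under a fixed maximal compact subgroup
unless we call them smooth. Put
\[
b(s)=\prod_{j=1}^{[m/2]}L(2s+m+1-2j,\chi^2)\cdot
\begin{cases}L(s+\frac{m+1}2,\chi),&H=\Sp_{2m},\\ 1,&H=\RO_{2m}.\end{cases}
\]
A superscript $S$ denotes the Euler product outside $S$. We write $F_1\sim F_2$ if $F_1/F_2$
is entire and nowhere zero.

At a place $\nu$, let $M^\dagger_\nu(s,\chi)\colon I_\nu(s,\chi)\to I_\nu(-s,\chi^{-1})$ be the
normalized intertwining operator of \cite{LR05} and \cite[Section 3]{Y14}. For $m$ even and $T$
generic, put
\[
W_T(f_s)=\int_{N(k_\nu)}f_s(wn)\psi_T(n)^{-1}\ud n.
\]
We use the following known facts.
\begin{enumerate}
\item[(E1)] The operator $M_\nu^\dagger(s,\chi)$ is holomorphic on $\Re(s)\leq0$
(\cite[Section 3]{Y14}).
\item[(E2)] The functional $W_T$ extends holomorphically to all $s$, on smooth sections
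(\cite{K79}, \cite{W88}). For unramified data, its value on the spherical section is
$L(s+\frac12,\chi\chi_T)/b_\nu(s)$ in the symplectic case and $1/b_\nu(s)$ in the orthogonal
case (see \cite{LR05}).
\item[(E3)] In the symplectic case, the normalization is such that
\[
W_T(M^\dagger_\nu(s,\chi)f_s)\sim\gamma(s+\tfrac12,\chi\chi_T)\,W_T(f_s).
\]
\end{enumerate}

The next lemma says that, to the left of the unitary axis, no nonzero quotient of a degenerate
principal series is supported on the non-generic characters of $N$.

\begin{lem}\label{lem:L2}
Let $\Re(s_0)\geq0$, and let $I$ be the space of smooth vectors of $I_\nu(-s_0,\chi^{-1})$.
Consider the vectors
\[
R(\varphi)f=\int_{N(k_\nu)}\varphi(n)R(n)f\ud n,
\]
where $f\in I$ and the Fourier transform $\wh\varphi$ is smooth with compact support in the set
of generic matrices. These vectors generate $I$ under $H(k_\nu)$, topologically if $\nu$ is
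Archimedean.
\end{lem}

\begin{proof}
Let $J$ be the subrepresentation they generate. It suffices to show that its annihilator
$J^\perp$ in the smooth contragredient $I_\nu(s_0,\chi)$ is zero.

Let $f\in J^\perp$ and put $F(n)=f(wn)$. Let $\delta$ be the modulus character of $P$, extended
to $H(k_\nu)$ by the Iwasawa decomposition. The function $n\mapsto\delta(wn)$ is bounded. It is
also integrable, since its integral is the volume of an open cell in the compact space
$P\backslash H$. As $\Re(s_0)\geq0$, we have $|F(n)|^2\ll\delta(wn)$. So
$F\in L^2(N(k_\nu))$.

The condition $f\in J^\perp$ gives $F*\varphi=0$ for all $\varphi$ as above. Hence $\wh F$
vanishes almost everywhere on the generic matrices. Their complement has measure zero, so
$F=0$, and in particular $f(w)=0$. Since $J^\perp$ is stable under $H(k_\nu)$, we get $f=0$.
\end{proof}

\subsection{Generic Fourier coefficients}

Now let $\chi$ be a unitary Hecke character and fix a place $v$. Let $S$ be a finite set
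containing $v$, the Archimedean places and all ramified places. We consider sections
$f_s=\otimes_\nu f_{\nu,s}$ that are spherical outside $S$, holomorphic on $\Re(s)\geq0$ at the
places of $S\smallsetminus\{v\}$, and of the form
\begin{equation}\label{eq:fv}
f_{v,s}=M_v^\dagger(-s,\chi^{-1})f'_{-s},
\end{equation}
where $f'_{-s}$ is a holomorphic section of $I_v(-s,\chi^{-1})$. By (E1), $f_{v,s}$ is also
holomorphic on $\Re(s)\geq0$. Let
\[
E^*(h,s,f)=b^S(s)\sum_{\gamma\in P(k)\backslash H(k)}f_s(\gamma h),
\]
continued meromorphically, and let $E_T^*$ be its $\psi_T$-Fourier coefficient.

\begin{lem}\label{lem:FC}
Let $T$ be a generic matrix over $k$, and let $h\in H(\BA)$ satisfy $h_v=1$. Then
$E^*_T(h,s,f)$ is holomorphic on $\Re(s)\geq0$ if $m$ is even, and on $\Re(s)>0$ if $m$ is odd.
\end{lem}

\begin{proof}
Each $b_\nu(s)$ is holomorphic and nonzero on $\Re(s)\geq0$. So we may enlarge $S$ until $T$
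and $h$ are unramified outside $S$.

The $N(k)$-orbits of Lagrangians $\Lambda$ are indexed by the subspaces $\Lambda\cap X$. Such
an orbit contributes to $E_T^*$ only if $\Lambda\cap X$ lies in the radical of $T$. Otherwise
$\psi_T$ is nontrivial on the stabilizer.

Suppose first that $m$ is even. Only the open orbit contributes. In the orthogonal case, (E2)
gives
\[
E_T^*(h,s,f)=\prod_{\nu\in S}W_T(R(h_\nu)f_{\nu,s}),
\]
which is holomorphic. In the symplectic case there is the extra factor
$L^S(s+\frac12,\chi\chi_T)$. Its only possible pole is simple, at a point $s_0$ where
$\chi\chi_T|\cdot|^{s_0-1/2}$ is trivial. By (E3) and \eqref{eq:fv},
\[
W_T(f_{v,s})\sim
\frac{L(\frac12+s,\chi_v\chi_{T,v})}{L(\frac12-s,\chi_v^{-1}\chi_{T,v})}\,W_T(f'_{-s}).
\]
At $s_0$ the denominator has a pole and the other two factors are holomorphic. This zero
cancels the pole.

Now suppose that $m$ is odd, so that $H=\RO_{2m}$. Here we allow any $h$. After translating by
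$\GL_m(k)$, we may assume that $T=\mathrm{diag}(T_1,0)$ with $T_1$ invertible. We mark the
objects attached to $H_1=\RO_{2m-2}$ by the subscript $1$. Two orbits contribute.

For the smaller orbit, we get the integral $W_{T_1}$ of the restriction of $R(h)f_s$ to $H_1$.
This restriction lies in $I_1(s+\frac12,\chi)$, and $b_1(s+\frac12)=b(s)$. By (E2), the
contribution to $E^*_T$ is a finite product of holomorphic functions.

For the open orbit, integrate first over the last column of $N$, that is, over the roots
$e_i+e_m$ with $i<m$. This is a standard intertwining integral $U(s)$. The corresponding
coroots give the characters $\chi^2|\cdot|^{2s+i-1}$ for $1\leq i\leq m-1$. So $U(s)$ converges
absolutely at every place when $\Re(s)>0$. The restriction of $U(s)R(h)f_s$ to $H_1$ lies in
$I_1(s-\frac12,\chi)$, and the remaining integral is $W_{T_1}$. By the Gindikin--Karpelevich
formula and (E2), the factor at $\nu\notin S$ is
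\[
\frac{L(2s,\chi_\nu^2)}{L(2s+m-1,\chi_\nu^2)}\cdot\frac1{b_{1,\nu}(s-\frac12)}
=\frac1{b_\nu(s)} .
\]
So this contribution is a finite product of functions holomorphic on $\Re(s)>0$.
\end{proof}

\subsection{Holomorphy}

\begin{prp}\label{prp:ES}
For sections as above, $E^*(h,s,f)$ is holomorphic on $\Re(s)\geq0$.
\end{prp}

\begin{proof}
Fix $s_0$ with $\Re(s_0)\geq0$. If $m$ is odd and $\Re(s_0)=0$, then $b^S(s)$ converges
absolutely near $s_0$, and the Eisenstein series is holomorphic on the unitary axis by
Langlands' theory. So we may assume that Lemma \ref{lem:FC} applies at $s_0$.

Fix the sections away from $v$ and let $f'$ vary. The representation $I_v(-s_0,\chi^{-1})$ is
admissible and finitely generated. Hence, near $s_0$, every $f'$ is a combination with
holomorphic coefficients of Hecke translates of finitely many fixed sections. So the order of
the pole of $E^*$ at $s_0$ has a maximum $r$. Suppose that $r>0$, and put
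\[
A(f')=\lim_{s\to s_0}(s-s_0)^rE^*(\cdot,s,f).
\]
By the maximality of $r$, this depends only on $f'_{-s_0}$. It defines a nonzero intertwining
map from $I_v(-s_0,\chi^{-1})$ to the space of automorphic forms on $H$. If $v$ is Archimedean,
the Casselman--Wallach theorem extends it to a continuous $H(k_v)$-equivariant map from the
smooth vectors to smooth functions of uniform moderate growth.

By Lemma \ref{lem:FC} and continuity, $A(f')_T(h)=0$ for all generic $T$, all smooth $f'$ and
all $h$ with $h_v=1$. Such an $h$ commutes with $N(k_v)$. Thus, for $\varphi$ as in Lemma
\ref{lem:L2}, the Fourier expansion along $N$ gives
\[
A(R(\varphi)f')(h)=\sum_TA(f')_T(h)\,\wh\varphi(T)=0 .
\]
Since $H(k)$ is dense in $H(k_v)$, the set $H(k)\cdot\{h\mid h_v=1\}$ is dense in $H(\BA)$. So
$A(R(\varphi)f')=0$. By Lemma \ref{lem:L2} we get $A=0$, a contradiction.
\end{proof}

\section{$(\sigma,\std)$-Poisson Summation Formula}\label{sec-CG}

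\subsection{Doubling zeta integrals}\label{ssec-factors}

Every cuspidal representation of $\SO_m(\BA)$ occurs in the restriction of one of
$\RO_m(\BA)$, with the same standard local factors. So from now on $G$ is $\Sp_m$ or $\RO_m$,
and $G\times G$ is embedded in $H$ as in the doubling method.

Let $L(s,\sigma_\nu\times\chi_\nu)$ and $\gamma(s,\sigma_\nu\times\chi_\nu)$ be the factors of
Lapid and Rallis (\cite{LR05}). They do not change when $\sigma_\nu$ is replaced by
$\wt\sigma_\nu$. At Archimedean and unramified places, they are the factors of the functorial
transfer $\pi_\nu$.

At the remaining places we define the local objects directly. The space
$\CS_{\sigma_\nu,\std}(k_\nu^\times)$ consists of the functions whose zeta integrals vanish for
all but finitely many characters of the unit group and lie in
$L(s,\sigma_\nu\times\chi_\nu)\BC[q_\nu^{\pm s}]$. The operator $\CF_\nu$ is defined by
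\eqref{eq:LFE}. By \cite[Corollary 3.8 and Theorem 3.10]{JL}, these are the objects of
\cite{JL} for any reciprocity map that preserves the standard local factors. Section
\ref{sec-BT} applies to them verbatim. Some such compatibility is necessary, by Proposition
\ref{prp:counter}(2).

Write $Z_\nu(f_{\nu,s},\xi_\nu)$ for the local doubling integral, where
$\xi_\nu\in\sigma_\nu\otimes\wt\sigma_\nu$. We use the following results.
\begin{enumerate}
\item[(D1)] The integral of $E^*(\cdot,s,f)$ against a factorizable cusp form
$\xi\in\sigma\otimes\wt\sigma$ on $G\times G$, twisted by $\chi^{-1}\circ\det$ in the second
variable, equals
\[
L^S(s+\tfrac12,\sigma\times\chi)\prod_{\nu\in S}Z_\nu(f_{\nu,s},\xi_\nu)
\]
for $S$ large enough (\cite{GPSR87}).
\item[(D2)] We have $Z_\nu(M_\nu^\dagger(s,\chi)f_s,\xi_\nu)\sim
\gamma(s+\frac12,\sigma_\nu\times\chi_\nu)Z_\nu(f_s,\xi_\nu)$ (\cite{LR05}, \cite{Y14}).
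\item[(D3)] For each $s_0\in\BC$, there are a holomorphic section $f_s$ and a vector $\xi_\nu$
such that $Z_\nu(f_s,\xi_\nu)$ does not vanish at $s_0$ (\cite{KR90}, \cite{LR05}).
\item[(D4)] For each $s_0$ with $\Re(s_0)\geq0$, there are a section $f_s$ holomorphic on
$\Re(s)\geq0$ and a vector $\xi_\nu$ such that
$Z_\nu(f_s,\xi_\nu)/L(s+\frac12,\sigma_\nu\times\chi_\nu)$ is holomorphic and nonzero at $s_0$
(\cite[Theorem 5.2]{Y14}).
\item[(D5)] For $\chi\in\FX$, the completed function $L(s,\sigma\times\chi)$ is meromorphic
with finitely many poles, is entire unless $\chi^2=1$, and satisfies the functional equation
(\cite[Theorem 9.1]{Y14}). It has finite order (\cite{GL06}).
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:one}}

Fix $s_0$ with $\Re(s_0)\geq0$. At each $\nu\in S\smallsetminus\{v\}$, choose data as in (D4).
At $v$, use (D3) to choose $f'$ and $\xi_v$ such that $Z_v(f'_{-s},\xi_v)$ does not vanish at
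$s=s_0$. Define $f_{v,s}$ by \eqref{eq:fv}. By (D2),
\[
Z_v(f_{v,s},\xi_v)\sim
\frac{L(\frac12+s,\sigma_v\times\chi_v)}{L(\frac12-s,\sigma_v\times\chi_v^{-1})}\,
Z_v(f'_{-s},\xi_v).
\]
Insert this in (D1) and apply the global functional equation. Up to a nowhere vanishing entire
factor, the global integral equals
\[
L^v(\tfrac12-s,\sigma\times\chi^{-1})\cdot Z_v(f'_{-s},\xi_v)
\prod_{\nu\in S\smallsetminus\{v\}}
\frac{Z_\nu(f_{\nu,s},\xi_\nu)}{L(s+\frac12,\sigma_\nu\times\chi_\nu)} .
\]
It is holomorphic at $s_0$, by Proposition \ref{prp:ES} and the rapid decay of cusp forms.
None of the factors after the first vanishes at $s_0$. Hence the first factor is holomorphic
there. Replacing $\chi$ by $\chi^{-1}$ proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Only finitely many quadratic characters are unramified outside a given finite set. So (D5)
gives property $(L)$. The functional $\CE_{\sigma,\std}=\Theta(1,\cdot)-\CB$ is
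$k^\times$-invariant, because the global zeta integrals are. By Proposition
\ref{prp:mellin}(1),
\[
\CE_{\sigma,\std}=\CE_{\wt\sigma,\std}\circ\CF.
\]

Let $\phi=\otimes_\nu\phi_\nu$ with $\phi_v$ compactly supported. Then
\[
\CZ(s,\phi,\chi)=L^v(s,\sigma\times\chi)\,\CZ(s,\phi_v,\chi_v)
\prod_{\nu\neq v}\frac{\CZ(s,\phi_\nu,\chi_\nu)}{L(s,\sigma_\nu\times\chi_\nu)} .
\]
All factors after the first are entire, and almost all of them equal $1$. By Theorem
\ref{thm:one}, $\CZ(s,\phi,\chi)$ is holomorphic on $\Re(s)\leq\frac12$. So $\CB$ vanishes on
$\CS^\circ$.

The space $\CS^\circ$ is stable under translation and contains functions with nonzero zeta
integral. Hence $\CE_{\sigma,\std}\neq0$.

Finally, let $\phi\in\CS^{\circ\circ}$. Applying the same argument to $\CF\phi$ and using
\eqref{eq:GFE}, we see that $\CZ(s,\phi,\chi)$ is also holomorphic on $\Re(s)\geq\frac12$. So it
is entire, and \eqref{eq:res} gives \eqref{eq:PSF}. \qed

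\section{Variants}\label{sec-V}

\subsection{Automorphic representations of $\GL_n$}

\begin{thm}\label{thm:GLn}
Every irreducible automorphic representation $\pi$ of $\GL_n(\BA)$ has property $(L)$. The
identity \eqref{eq:PSF} holds for $\phi=\otimes_\nu\phi_\nu$ whenever $\phi_{\nu_1}$ and
$\CF_{\nu_2}\phi_{\nu_2}$ have compact support for two distinct places $\nu_1$ and $\nu_2$.
\end{thm}

\begin{proof}
By \cite{L79}, $\pi$ is a constituent of a representation induced from cuspidal
representations $\tau_1,\dots,\tau_r$. At each place, the $\gamma$-factor of
$\pi_\nu\times\chi_\nu$ is the product of those of the $\tau_{i,\nu}\times\chi_\nu$. The
quotient
\[
L(s,\pi_\nu\times\chi_\nu)\Big/\prod_iL(s,\tau_{i,\nu}\times\chi_\nu)
\]
is a polynomial in $q_\nu^{-s}$ or in $s$, and it equals $1$ at almost all places
(\cite{GJ72}). Property $(L)$ now follows from the theorems of Tate and Godement--Jacquet.

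Since $\nu_1\neq\nu_2$, we may use the support of $\phi_{\nu_1}$ at $\nu_1$, and \eqref{eq:LFE}
at $\nu_2$. This shows that $\CZ(s,\phi,\chi)$ is an entire multiple of
\[
\prod_{i=1}^r\frac{L(s,\tau_i\times\chi)}
{L(s,\tau_{i,\nu_1}\times\chi_{\nu_1})\,L(1-s,\wt\tau_{i,\nu_2}\times\chi_{\nu_2}^{-1})}.
\]
The $i$-th numerator is entire unless $\tau_i\otimes\chi$ is a character $|\cdot|^u$. In that
case it has simple poles at $s=-u$ and $s=1-u$, and the two factors in the denominator cancel
them. So $\CZ(s,\phi,\chi)$ is entire, and \eqref{eq:res} applies.
\end{proof}

\begin{prp}\label{prp:counter}
Let $k=\BQ$. In each of the following cases, \eqref{eq:PSF} fails for some
$\phi\in\CS^{\circ\circ}$.
\begin{enumerate}
\item $\pi$ is the trivial representation of $\GL_2(\BA)$.
\item $\sigma$ is generated by the newform of weight $2$ and level $11$, $\rho=\std$, and $\pi$
is defined by semisimplified local parameters.
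\end{enumerate}
\end{prp}

\begin{proof}
For Part (1), fix a prime $p$ and put
$\phi_p={\bf 1}_{\BZ_p^\times}-p^{-1}{\bf 1}_{p^{-1}\BZ_p^\times}$. Then
\[
\CZ(s,\phi_p,1)=1-p^{s-\frac32},\qquad
\gamma(s,\pi_p)=-p^{\frac12-s}\,\frac{1-p^{-s-\frac12}}{1-p^{s-\frac32}} .
\]
The product is a Laurent polynomial in $p^s$, and the zeta integrals of $\phi_p$ against
ramified characters vanish. So both $\phi_p$ and $\CF_p\phi_p$ have compact support.

At the other places, choose $\phi_\nu$ with $\CZ(s,\phi_\nu,1)=L(s,\pi_\nu)$. Let $\Lambda(s)$
be the completed Riemann zeta function. Up to a nonzero constant,
\[
\CZ(s,\phi,1)=\Lambda(s+\tfrac12)\Lambda(s-\tfrac12)
(1-p^{-s-\frac12})(1-p^{\frac12-s})(1-p^{s-\frac32}).
\]
This has a simple pole at $s=\frac12$. Now apply Proposition \ref{prp:mellin}(2).

For Part (2), $\sigma_{11}$ is the Steinberg representation, so $\pi_{11}$ is trivial. Thus
\[
L(s,\pi)=L(s,\sigma)(1-11^{\frac12-s})^{-1}.
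\]
This has a pole at $s=\frac12$, because $L(\frac12,\sigma)\neq0$. Take
$\phi_2={\bf 1}_{\BZ_2^\times}$ and $\CF_3\phi_3={\bf 1}_{\BZ_3^\times}$, and realize the
$L$-factors at the other places. Up to a nonzero constant,
\[
\CZ(s,\phi,1)=\frac{L(s,\pi)}{L(s,\sigma_2)L(1-s,\sigma_3)}.
\]
Since $\sigma_2$ and $\sigma_3$ are tempered, the pole remains.
\end{proof}

\subsection{Ikeda lifts}

Let $k=\BQ$. Let $\tau$ be the unitary cuspidal representation attached to a level one
eigenform of weight $2\kappa$. Let $d$ be an integer with $0<d<\kappa$ and
$d\equiv\kappa\bmod 2$. Let
\[
\iota\colon\SL_2(\BC)\times\SL_2(\BC)\to\SO_{4d+1}(\BC)
\]
be the representation $(\std\boxtimes\Sym^{2d-1})\oplus1$. Ikeda (\cite{I01}) constructed a
cuspidal representation $\sigma$ of $\Sp_{4d}(\BA)$ with Satake parameters
$\iota(c(\tau_p),\mathrm{diag}(p^{1/2},p^{-1/2}))$ at all primes. Its real component is the
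holomorphic discrete series of weight $\kappa+d$.

\begin{thm}\label{thm:ikeda}
Conjecture \ref{cnj} holds for $\sigma$ and every algebraic representation $\rho$ of
$\SO_{4d+1}(\BC)$.
\end{thm}

We need a lemma on real $\gamma$-factors. Write $W_\BR=\BC^\times\cup j\BC^\times$.

\begin{lem}\label{lem:real}
Let $\varsigma$ be a semisimple representation of $W_\BR$ with
$\varsigma(z)=z^\lambda\bar z^\mu$, where $\lambda$ has integer eigenvalues. Put
$y=e^{\pi i\lambda}\varsigma(j)$. Then $y^2=1$, and for $\chi\in\{1,\sgn\}$ the factor
$\gamma(s,\varsigma\otimes\chi)$ depends on $\varsigma$ only through the eigenvalues of
$\lambda$ and those of $y$.
\end{lem}

\begin{proof}
The character $x^a\sgn^e$ has $\lambda=a$ and $y=(-1)^e$. For $\Ind(z^a\bar z^b)$, the
eigenvalues of $\lambda$ are $a,b$ and those of $y$ are $\pm1$. Its twisted $\gamma$-factors are
those of $x^a\oplus x^b\sgn$, which has the same eigenvalues. So we may assume that $\varsigma$
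is a sum of characters.

For the standard $\psi$, we have
\[
\gamma(s,x^{a+1}\chi)=\frac{2\pi i}{s+a}\,\gamma(s,x^a\chi)
\]
for both choices of $\chi$. Hence $\gamma(s,\varsigma\otimes\chi)$ is a function of $s$ and
$\lambda$ times $\gamma(s,\chi)^{n_+}\gamma(s,\chi\,\sgn)^{n_-}$, where $n_\pm$ is the
multiplicity of $\pm1$ in $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ikeda}]
Decompose $\rho\circ\iota$ into representations $\Sym^a\boxtimes\Sym^b$. By \cite{NT21},
$\Sym^a\tau$ is cuspidal automorphic for every $a\geq1$. So there is an isobaric representation
\[
\Pi=\boxplus_i\,\Sym^{a_i}\tau\otimes|\cdot|^{u_i}
\]
with $\Pi_p=\pi_p$ for every prime $p$.

The parameters of $\pi_\infty$ and $\Pi_\infty$ are $\rho\circ\varsigma$ and
$\rho\circ\varsigma'$. Here $\varsigma$ is the parameter of $\sigma_\infty$, and
\[
\varsigma'(x)=\iota\big(\varsigma_{\tau_\infty}(x),\mathrm{diag}(|x|^{1/2},|x|^{-1/2})\big).
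\]
For both $\varsigma$ and $\varsigma'$, the eigenvalues of $\lambda$ are
$0,\pm(\kappa-d),\dots,\pm(\kappa+d-1)$. Both are sums of the trivial character and $2d$
irreducible planes, so $y$ has trace $1$ in both cases. Thus the two elements $\lambda$ are
conjugate under $\SO_{4d+1}(\BC)$, and so are the two elements $y$. By Lemma \ref{lem:real},
$\pi_\infty$ and $\Pi_\infty$ have the same twisted $\gamma$-factors.

Therefore $L(s,\pi\times\chi)$ has finite order and satisfies the functional equation. Its
finite part is entire, except when $\chi=1$, where each factor $\zeta(s+u_i)$ with $a_i=0$
contributes a simple pole. Its real factor is holomorphic on $\Re(s)>0$, because $\pi_\infty$
is tempered. So $\pi$ has property $(L)$.

Let $\phi=\otimes_\nu\phi_\nu\neq0$ be such that $\phi_{\nu_1}$ and $\CF_{\nu_2}\phi_{\nu_2}$
have compact support. We claim that $\CZ(s,\phi,\chi)$ is entire.

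If $\nu_2=p$ is finite, then \eqref{eq:LFE} shows that $\CZ(s,\phi_p,1)/L(s,\pi_p)$ is divisible
by $\prod_{a_i=0}(1-p^{s+u_i-1})$. So the finite part of $\CZ(s,\phi,\chi)$ is entire. Hence
$\CZ(s,\phi,\chi)$ is holomorphic on $\Re(s)>0$, and it is entire if $\nu_1=\infty$.
Symmetrically, if $\nu_1$ is finite, it is holomorphic on $\Re(s)<1$, and it is entire if
$\nu_2=\infty$. This proves the claim unless $\nu_1=\nu_2=\infty$.

In that case, $\gamma(s,\pi_\infty\times\chi_\infty)$ would be a quotient of nonzero entire
functions of exponential type for some $\chi_\infty\in\{1,\sgn\}$. By the minimum modulus
theorem, it would be $O(e^{C|s|})$ on arbitrarily large circles. This contradicts Stirling's
formula on the ray $\arg s=3\pi/4$.

By the claim, $\CB$ vanishes on $\CS^{\circ\circ}$ and on its image under $\CF$. The theorem now
follows from Proposition \ref{prp:mellin}(1), with
$\CE_{\sigma,\rho}=\Theta(1,\cdot)-\CB$. This functional is nonzero, since $\CS^{\circ\circ}$
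is stable under translation and contains functions with nonzero zeta integral.
\end{proof}

\end{document}
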